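\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\rm(\alph*)}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\e}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Classification and limiting shapes of hollow vortex streets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hollow vortex street is a periodic steady solution of the planar Euler equations in which an irrotational flow circulates around cores of constant pressure. We classify the streets with two vortices per period, without assuming symmetry, small cores, or equal pressures. If the circulations are opposite and the fluid is allowed to overlap itself, then every conformal type carries exactly one street, and it is given by theta functions. All other two-vortex streets are explicit centrally symmetric rows. For any number of vortices, we prove that a splash is the only singularity that can form while the conformal type stays in a compact set. As applications, we find the ends of the two-vortex global curves of Oikonomou and Walsh and answer their question about corners. Along their von K\'arm\'an curve the vortices become infinitely long with bounded curvature, whereas at fixed speed they converge to triangles.
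\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Von K\'arm\'an modeled the wake of a blunt body by two rows of point vortices. Once the vortices are given finite cores, two questions arise. Which steady streets exist? What do they look like when the cores can grow no further? We study these questions for \emph{hollow vortices}, whose cores are regions of constant pressure bounded by free streamlines.

The known solutions come from two sources. The first is explicit construction, which goes back to Pocklington's pair \cite{Po} and the single row of Baker, Saffman, and Sheffield \cite{BSS}. Crowdy and Green \cite{CG} found symmetric double rows, and Eremenko and Lundberg \cite{EL} found single rows in which vortices of two sizes alternate. In these examples all cores have the same pressure. The second source is desingularization of point vortices. Traizet \cite{T2} did this for equal pressures, using a correspondence with minimal surfaces. Chen, Walsh, and Wheeler \cite{CWW} allowed arbitrary pressures and obtained global curves of solutions, and Oikonomou and Walsh \cite{OW} extended their method to periodic configurations. For streets of vortex patches, see \cite{JQW} and the references there.

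Much less is known about uniqueness or about the ends of these curves. Traizet \cite{T1} characterized the row of \cite{BSS} among periodic equal-pressure flows with a positive stream function vanishing on the boundary. His correspondence does not cover unequal pressures. It also takes staggered streets to surfaces that are not embedded \cite[\S1.1]{T2}, so classification theorems such as \cite{PRT} do not apply to them directly. The global theorem of \cite{OW} says that the conformal map, the velocity, or a parameter degenerates, but not which one or how. Its authors ask whether the corners suggested by the computations in \cite{CG} form along their von K\'arm\'an curve.

In this paper we find all streets with two vortices per period and determine the limits of the main families. For any number of vortices, we reduce the list of possible singularities to a splash or a degeneration of the conformal domain itself.

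\subsection{Governing equations for hollow vortices}

Fix a period $T>0$ and work on the cylinder $\C/T\Z$, whose ends we denote by $\pm i\infty$. A \emph{street} with $M$ vortices consists of a fluid domain $\mathscr D$ and a function $U$. The domain is the complement of $M$ disjoint closed Jordan domains with $C^2$ boundaries $\Gamma_1,\dots,\Gamma_M$, oriented counter-clockwise. The function $U$ is the conjugate velocity in the moving frame. It is bounded and holomorphic in $\mathscr D$, continuous up to the boundary, and satisfies
\begin{equation}\label{bc}
U\,dz=V_k\,|dz|\qquad\text{on }\Gamma_k
\end{equation}
for constants $V_k\in\R\setminus\{0\}$. Thus $\Gamma_k$ is a streamline on which the speed has the constant value $q_k=|V_k|$, and the circulation around it is $\gamma_k=V_k|\Gamma_k|$. By Bernoulli's law, two cores have the same pressure exactly when they have the same $q_k$.

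The function $U$ has limits $U_\pm$ at $\pm i\infty$, and the wave speed is $c=-(U_++U_-)/2$. Since $U^2dz=q_k^2\,d\bar z$ on $\Gamma_k$, Cauchy's theorem gives, as in \cite{T2},
\begin{equation}\label{ends}
\sum_k\gamma_k=T(U_--U_+),\qquad U_+^2=U_-^2 .
\end{equation}
When $M=2$ there are therefore two cases. Either $\gamma_1=-\gamma_2$ and $U_\pm=-c$, and we speak of a \emph{von K\'arm\'an street}, or $\gamma_1+\gamma_2\ne0$ and $U_+=-U_-$ is real, and we speak of a \emph{row}.

\subsection{Conformal variable formulation}

A \emph{conformal domain} $\D$ is the complement in $\C/T\Z$ of $M$ disjoint closed Jordan domains $B_k$ with analytic boundaries. It is a \emph{circle domain} if the $B_k$ are discs. We write $\hD$ for $\D$ together with the two ends. An \emph{immersed street} on $\D$ is a pair of holomorphic functions $f\in C^1(\overline\D)$ and $U\in C^0(\overline\D)$ with the following properties.
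\begin{enumerate}[label=\rm(\roman*)]
\item The functions $f-\id$ and $U$ are single-valued, periodic, and bounded.
\item We have $f'=s^2$, where $s$ is continuous and nonvanishing on the closure of $\hD$, has winding number zero along each $\partial B_k$, and equals $1$ at both ends.
\item Condition \eqref{bc} holds on $\partial B_k$ with $z=f(\zeta)$.
\end{enumerate}
We identify $f$ with its translates $f+\text{const}$ and put $\Gamma_k=f(\partial B_k)$. The identities \eqref{ends} remain true. An immersed street is \emph{embedded} if $f$ maps $\overline\D$ injectively into the cylinder. By Lemma~\ref{root} below, the embedded streets are exactly the streets defined above. If $f$ is injective in $\D$ but not on $\overline\D$, we call the pair a \emph{splash street}. In that case the boundaries are analytic and distinct vortices are disjoint, but some $\Gamma_k$ touches itself tangentially (Lemmas~\ref{hodo} and~\ref{inj}).

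Suppose now that $M=2$. Then $\hD$ is conformally equivalent to an annulus
\[
\A=\{u\in\C/\Z:|\Im u|<h/2\},\qquad S_\pm=\{\Im u=\pm h/2\},
\]
with $\partial B_1$ corresponding to $S_+$. After a real translation, the ends $\pm i\infty$ correspond to
\[
p_\pm=\tfrac12\big(iZ\pm(X+iY)\big),\qquad |Y|+|Z|<h,\quad (X,Y)\notin\Z\times\{0\}.
\]
We call $(h,X,Y,Z)$, with $X$ taken modulo $1$, the \emph{conformal type}. The invariant $Z$ vanishes exactly when a conformal involution exchanges both the vortices and the ends. This holds, in particular, for two discs of equal radius.

In the notation of \cite[Chapter 20]{DLMF}, let $\theta(u)=\theta_1(\pi u\,|\,2ih)$ and $\vartheta(u)=\theta_4(\pi u\,|\,2ih)$. Given $a,b\in\A$, set
\begin{equation}\label{ABP}
\begin{gathered}
A(u)=\vartheta(u-\bar a)\vartheta(u-\bar b),\qquad B(u)=\theta(u-a)\theta(u-b),\\
\Pi(u)=\theta(u-p_+)\theta(u-p_-)\vartheta(u-\bar p_+)\vartheta(u-\bar p_-).
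\end{gathered}
\end{equation}
We will see that every two-vortex street has the form
\begin{equation}\label{form}
\frac{dz}{du}=C_1\frac{A^2}{\Pi},\qquad U=C_2\frac BA .
\end{equation}
Finally, define
\begin{equation}\label{K}
\mu_\pm=\vartheta(i(Z\pm Y))>0,\qquad \nu=\vartheta(X+iZ),\qquad K=\frac{|\nu|}{\sqrt{\mu_+\mu_-}},\qquad r=\sqrt{\frac{\mu_+}{\mu_-}}\,\frac{\nu}{|\nu|}.
\end{equation}

\subsection{Statement of results}

Our main result identifies the von K\'arm\'an streets with their conformal types.

\begin{theorem}[Von K\'arm\'an streets]\label{karman}
Let $\D$ be any conformal domain with $M=2$, and let $\gamma\neq0$. There is exactly one immersed street on $\D$ with $\gamma_1=-\gamma_2=\gamma$. It depends continuously on the conformal type and has the form \eqref{form} with $a+b=i\delta$ and $q_1/q_2=e^{-2\pi\delta}$. Here $\delta$ is the unique solution in $(-h,h)$, with the same sign as $Z$, of
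\begin{equation}\label{scalar}
\vartheta(i\delta+X)+\vartheta(i\delta-X)=K\big(\vartheta(i\delta+iY)+\vartheta(i\delta-iY)\big).
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item We have $|c|<\min(q_1,q_2)$. The vortex with the larger $q_k$ is strictly convex, and the street is embedded if and only if the other boundary is a simple curve.
\item The pressures are equal if and only if $Z=0$. The street is then embedded, and a point reflection exchanges its vortices. In this case $c$ is real if and only if $X=\frac12$ (a \emph{staggered} street) or $X=0$ (an \emph{in-line} street).
\item The types of embedded streets form a proper open subset of the connected space of all types. Every boundary point of this subset carries a splash street.
\end{enumerate}
\end{theorem}

Once $\delta$ is known, the stagnation points $a,b$ are found from a linear equation if $Z\ne0$ and from a quadratic equation if $Z=0$; see \eqref{linear} and \eqref{quadratic}. Staggered and in-line streets have vertical axes of symmetry, and they are the classes considered in \cite{CG}. By part (b), this symmetry is automatic for an equal-pressure street that travels along its own axis. We are not aware of earlier explicit streets with unequal pressures.

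The next theorem completes the classification.

\begin{theorem}[Rows]\label{rows}
An immersed street with $M=2$ and $\gamma_1+\gamma_2\neq0$ has $X=\frac12$ and $Y=0$. It has the form \eqref{form} with $b=a+\frac12$ and $\Re a\in\frac14\Z$, and each of its vortices is centrally symmetric. Conversely, every such $a\in\A\setminus\{p_\pm\}$ yields an immersed row. A row is determined by its conformal type and its circulations.
\end{theorem}

The examples of \cite{EL} are co-rotating rows with $\Im a=0$. We turn now to an arbitrary number of vortices.

\begin{theorem}[Compactness]\label{compact}
Let $\D_n$ be circle domains with $M$ discs whose centers and radii converge to those of a circle domain $\D$. Let $(f_n,U_n)$ be embedded streets on $\D_n$ with a common value of $\gamma_1$. After translating and passing to a subsequence, $f_n-\id$ and $U_n$ extend holomorphically to a fixed neighborhood of the closure of $\hD$ and converge there uniformly. The limit is an embedded street or a splash street.
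\end{theorem}

Consider any global curve from \cite[Theorem 1.2]{OW}. As long as its streets are embedded and its circle domain stays in a compact set, the wave speed, the circulations, and the quantities $q_k^{\pm1}$, $|f'|^{\pm1}$, and $\operatorname{dist}(\Gamma_j,\Gamma_k)^{-1}$ all remain bounded. Corners, cusps, boundary stagnation, and contact between different vortices cannot occur. Of all the terms in the blowup criterion of \cite{OW}, only the chord-arc constant can diverge.

Our last theorem describes the ends of four families. In it, $\D_\rho$ is a circle domain with two fixed centers and common radius $\rho$, and $\rho_*$ is the radius at which the discs first touch. In (a) and (b) we consider the unique street on $\D_\rho$ with $\gamma_1=-\gamma_2=\gamma$, which is embedded for all $\rho<\rho_*$ by Theorem~\ref{karman}. Curves converge in the Hausdorff distance, after translation.

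\begin{theorem}[Limiting shapes]\label{limits}\leavevmode
\begin{enumerate}
\item \textup{(Elongation)} Let the centers differ by $T/2+iH$, where $|T/2+iH|<T$. As $\rho\nearrow\rho_*$, the curvature of the vortices stays bounded, their perimeters tend to infinity, and $q_k,c\to0$.
\item \textup{(Collapse)} Let the centers differ by $iH$, where $0<H<T$. As $\rho\nearrow\rho_*$, each vortex converges to a horizontal segment of some length $\ell\in(0,T)$, and $q_k,|c|\to|\gamma|/(2\ell)$.
\item \textup{(Corners)} Fix $\gamma\ne0$ and $0<c_0<|\gamma|/(2T)$. For every $h>0$ there is a staggered street of modulus $h$ with $\gamma_1=\gamma$ and $|c|=c_0$. Along any family of these with $h\to0$, each vortex converges to an isosceles triangle with a horizontal base of length $T$ and perimeter $|\gamma|/c_0$.
\item \textup{(Splash)} Let the centers differ by $T/2$, and fix nonzero circulations with $|\gamma_1|\neq|\gamma_2|$. There is $\rho_{\rm s}\in(0,\rho_*)$ such that $\D_\rho$ carries a unique row for $\rho\le\rho_{\rm s}$. It is embedded for $\rho<\rho_{\rm s}$ and is a splash street for $\rho=\rho_{\rm s}$.
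\end{enumerate}
\end{theorem}

The curves $\mathscr C_{\rm vk}$ and $\mathscr C_{\rm ar}$ of \cite{OW} lie in the families (a) and (b), respectively, with $T=\pi$ and $H=2$. They therefore have no folds in $\rho$, meet no other streets with the same centers and circulations, and extend all the way to $\rho_*$. No corner forms along $\mathscr C_{\rm vk}$. By (c), corners do form when the speed is fixed, as it is in \cite{CG}.

Two things remain undecided. For $Z\neq0$, embeddedness is a condition on one explicit curve, but we have no closed formula for the threshold. For $M\geq3$, including the 2P curve of \cite{OW}, we do not determine whether a splash comes before the circle domain degenerates.

\subsection{Plan of the paper}

Section~\ref{s:inj} collects three facts about immersed streets, and Section~\ref{s:compact} proves Theorem~\ref{compact}. The point there is that a stagnation point can reach the boundary only if the fluid covers an angle of at least $3\pi$.

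Section~\ref{s:theta} derives \eqref{form}. Passing to the Schottky double follows \cite{CG,EL}, and a perfect square already appears in the examples of \cite{EL}. The idea of working with $\sqrt{dz}$ comes from Gustafsson's half-order differentials \cite{Gu} and the spinor representation of minimal surfaces \cite{KS}. What we add is that, for unequal pressures, the whole period problem reduces to two \emph{linear} equations for this square root, and that their determinant, suitably normalized, is monotone in the ratio of the boundary speeds. The classification is proved in Section~\ref{s:class}, and Theorem~\ref{limits} in Section~\ref{s:appl}.

\subsection*{Notation}
Points of $S_\pm$ are written $u=t\pm ih/2$. Integrals and winding numbers along $S_\pm$ are taken in the direction of increasing $t$, which is counter-clockwise on $\Gamma_1$ and clockwise on $\Gamma_2$. On $\A$, primes denote derivatives in $u$.

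\section{Injectivity and conformality}\label{s:inj}

We first check that condition (ii) is automatic for injective maps.

\begin{lemma}[Square root]\label{root}
Let $f$ be an injective holomorphic map from $\D$ into the cylinder that sends each end to itself. Then $f-\id$ is single-valued and holomorphic on $\hD$, and $f'$ has a single-valued logarithm on $\hD$ that vanishes at both ends.
\end{lemma}

\begin{proof}
In the coordinate $x=e^{2\pi i\zeta/T}$, the function $F=e^{2\pi if/T}$ is univalent and fixes $0$ and $\infty$. The quotient $(F(x)-F(y))/(x-y)$ is holomorphic and nonvanishing on $\hD\times\hD$, and it is constant when either variable is $\infty$. Loops with one variable equal to $\infty$ generate the fundamental group, so the quotient has a single-valued logarithm $\mathcal L(x,y)$. Then $2\pi i(f-\id)/T=\mathcal L(x,0)$ and $\log f'=\mathcal L(x,x)-\mathcal L(x,0)$. The latter vanishes at $0$ and $\infty$.
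\end{proof}

Conformal maps between domains with $C^2$ boundaries extend to $C^1$ diffeomorphisms of the closures, by the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}. Hence every street is an embedded street on any conformally equivalent $\D$. It also follows that immersed streets can be moved between equivalent conformal domains.

\begin{lemma}[Hodograph]\label{hodo}
For an immersed street, $f$ and $U$ extend holomorphically across $\partial\D$, and each $\Gamma_k$ has turning number $1$. If $|v|\notin\{q_1,\dots,q_M\}$, then $U=v$ has exactly $\#\{k:q_k>|v|\}$ solutions in $\hD$, counted with multiplicity. If $q_k=\max_jq_j$, then $\Gamma_k$ is a strictly convex curve.
\end{lemma}

\begin{proof}
On $\partial B_k$, the form $Uf'd\zeta$ is real and $|U|=q_k$. So $Uf'$ and $U$ extend by reflection, and hence so does $f'$. The turning number is $1$ by (ii). Thus $U$ winds $-1$ times along each $\partial B_k$, and the argument principle gives the count. If $q_k$ is maximal, Hopf's lemma for $\log|U|$ shows that $\arg U$ has nonvanishing derivative along $\partial B_k$. The tangent to $\Gamma_k$ therefore turns monotonically through $2\pi$.
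\end{proof}

\begin{lemma}[Injectivity]\label{inj}
Let $(f,U)$ be an immersed street.
\begin{enumerate}
\item If $f$ is injective in $\D$, then the curves $\Gamma_k+nT$ are disjoint from one another and from $f(\D)$. Any self-intersection of $\Gamma_k$ is a tangency with opposite normals.
\item If every $\Gamma_k$ is a simple curve in $\C$, then the street is embedded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $f$ is locally biholomorphic at boundary points. Injectivity in $\D$ therefore prevents a boundary point from sharing its image with an interior point. It also forces two boundary arcs with a common image point to be tangent with opposite normals. Now lift to the plane and take a Jordan curve in $\D$ surrounding only $B_k$. Its image separates the images of the two parts into which it divides $\D$. Hence it separates $\Gamma_k$ from all the other boundary curves.

(b) The function $e^{2\pi if/T}$ has one pole in $\hD$. By the argument principle, a point $z$ off the boundary curves has $1-\sum_{k,n}\operatorname{wind}(\Gamma_k+nT,z)$ preimages. A simple curve with turning number $1$ is positively oriented, so this number is at most $1$. Since $f$ is open, it is injective in $\D$, and (a) applies.
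\end{proof}

\section{Uniform bounds}\label{s:compact}

\begin{proof}[Proof of Theorem~\ref{compact}]
We pass to subsequences without comment. Put $w_n=U_nf_n'$, and rescale $U_n$ so that $\sup|w_n|=1$. Because $w_nd\zeta$ is real on the circles, $w_n$ extends by reflection to a fixed neighborhood of the closure of $\hD$, with a uniform bound. So $w_n\to w$ there, and $w\not\equiv0$.

Translate $f_n$ so that $f_n-\id$ vanishes at $+i\infty$. As functions of $x=e^{2\pi i\zeta/T}$, the maps $e^{2\pi if_n/T}$ are univalent, fix $0$ and $\infty$, and have derivative $1$ at $0$. By Koebe's distortion theorem they converge locally uniformly to a univalent map. Thus $f_n-\id\to f-\id$ locally uniformly in $\hD$, where $f$ is injective. Consequently $U_n\to U=w/f'\not\equiv0$ locally uniformly in $\hD$. Each $U_n$ has $M$ zeros by Lemma~\ref{hodo}, so $U$ has at most $M$.

Fix one circle of $\D$, and choose a concentric collar in $\D$ such that $U$ has no zeros in it or on its outer rim. The zeros $a_{j,n}$ of $U_n$ in the collar then tend to the circle. Let $\zeta_n$ and $\rho_n$ be the center and radius of the corresponding circle of $\D_n$, and let $a_{j,n}^*$ be the reflected points. Define
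\[
\Phi_n=U_n\prod_j\frac{|a_{j,n}-\zeta_n|}{\rho_n}\,\frac{\zeta-a_{j,n}^*}{\zeta-a_{j,n}} .
\]
This function has no zeros in the collar, has constant modulus $q_{k,n}$ on the inner rim, and converges to $U$ elsewhere in the collar. The circular means of $\log|\Phi_n|$ are affine in the logarithm of the radius. Their slope is the winding number of $\Phi_n$, which is eventually constant. Therefore $q_{k,n}$ converges to a positive limit, and $\log|\Phi_n|$ is uniformly bounded by the maximum principle. After reflection, $\Phi_n$ converges on a two-sided collar. Hence $U$ extends across the circle without zeros, and $f'=w/U$ extends as well.

Suppose that some $a_{j,n}$ is present and converges to a point $a$ of the circle. Since $w_n$ vanishes at both $a_{j,n}$ and $a_{j,n}^*$, the function $w$ has at least a double zero at $a$. So does $f'$. Then $f-f(a)$ vanishes to order at least three, and $f$ is not injective on any one-sided neighborhood of $a$. This is a contradiction.

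Thus $\Phi_n=U_n$ for large $n$. The function $w_n$ then has no zeros in a fixed two-sided collar, so by Hurwitz's theorem $w$ and $f'$ do not vanish on the circle. It follows that $U_n$ and $f_n'=w_n/U_n$ converge across every circle, and the limit is an immersed street with $f$ injective in $\D$. Its circulations are nonzero, so we may undo the rescaling of $U_n$.
\end{proof}

\section{Theta function formulation}\label{s:theta}

From now on $M=2$.

\subsection{Theta functions}
We use the following standard formulas \cite[\S\S20.2, 20.5, 20.7]{DLMF}. With $\mathfrak q=e^{-2\pi h}$, and up to positive constant factors,
\begin{equation}\label{product}
\theta(u)=\sin\pi u\prod_{n\ge1}(1-2\mathfrak q^{2n}\cos2\pi u+\mathfrak q^{4n}),\qquad
\vartheta(u)=\prod_{n\ge1}(1-2\mathfrak q^{2n-1}\cos2\pi u+\mathfrak q^{4n-2}).
\end{equation}
In $|\Im u|<h$, the functions $\vartheta$ and $\theta/\sin\pi u$ therefore have even, $1$-periodic logarithms that are real on both axes. Next,
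\begin{gather}
\theta(u+ih)=ie^{\pi h/2-i\pi u}\vartheta(u),\qquad \vartheta(u+ih)=ie^{\pi h/2-i\pi u}\theta(u),\label{shift}\\
\begin{aligned}
\vartheta(0)^2\,\theta(u+v)\theta(u-v)&=\theta(u)^2\vartheta(v)^2-\vartheta(u)^2\theta(v)^2,\\
\vartheta(0)^2\,\vartheta(u+v)\vartheta(u-v)&=\vartheta(u)^2\vartheta(v)^2-\theta(u)^2\theta(v)^2.
\end{aligned}\label{add}
\end{gather}
Let $\e(u)=(\theta_3(\pi u\,|\,4ih),\theta_2(\pi u\,|\,4ih))\in\C^2\setminus\{0\}$, and write $\langle x,y\rangle=x_1y_1-x_2y_2$. Watson's identities state that
\begin{equation}\label{watson}
\langle\e(u+v),\e(u-v)\rangle=\vartheta(u)\vartheta(v),\qquad \det(\e(u+v),\e(u-v))=\theta(u)\theta(v).
\end{equation}
In particular, $\e(d)$ and $\e(d')$ are parallel if and only if $d'\equiv\pm d$ modulo $(2,4ih)$. Every direction in $\C^2$ is attained, since the ratio of the components of $\e$ is a nonconstant elliptic function.

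Let $\mathcal Q=\{0<\Re u<\frac12,\ 0<\Im u<h\}$. By \eqref{product} and \eqref{shift}, the arguments of $\theta$ and $\vartheta$ lie in $[0,\pi/2]$ on $\partial\mathcal Q$, and they equal $\pi/2-\pi\Re u$ on the top side. The maximum principle and Hopf's lemma give
\begin{equation}\label{positive}
\Im\theta,\ \Im\vartheta>0\ \text{ in }\mathcal Q,\qquad \theta',\ \vartheta'>0\ \text{ on }(0,\tfrac12).
\end{equation}

\subsection{Reduction to the stagnation points}
For $a,b\in\C$, write $\sigma=\bar a+\bar b=\sigma_0-i\delta$ with $\sigma_0,\delta$ real. By \eqref{shift}, on $S_\pm$ we have $\vartheta(u-\bar a)=\pm ie^{\mp i\pi(t-\bar a)}\overline{\theta(u-a)}$. The $1$-periodic functions \eqref{ABP} therefore satisfy
\begin{equation}\label{reflect}
\overline B=-e^{\pm i\pi(2t-\sigma)}A,\qquad -e^{\pm2\pi it}\,\Pi>0\qquad\text{on }S_\pm .
\end{equation}
If $a,b\in\A$, then $A$ has no zeros in $\overline\A$ and has winding number zero. Hence, on $S_\pm$,
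\begin{equation}\label{modarg}
|B/A|=e^{\mp\pi\delta},\qquad \operatorname{wind}(B/A)=\mp1,\qquad e^{\mp i\pi\sigma_0}AB/\Pi>0 .
\end{equation}
Direct evaluation also gives
\begin{equation}\label{res}
\Pi'(p_+)=-r^2\,\Pi'(p_-).
\end{equation}

\begin{proposition}[Reduction]\label{reduce}
The immersed streets of a given conformal type are exactly the pairs \eqref{form} for which $a,b\in\A$ satisfy
\begin{equation}\label{conditions}
2\sigma_0\in\Z,\qquad A(p_+)=rA(p_-),\qquad \int_{S_+}\frac{A^2}{\Pi}\,du=0,
\end{equation}
the residue of $z'$ at $p_+$ is $T/(2\pi i)$, and $C_1C_2e^{i\pi\sigma_0}$ is real and nonzero. We have $q_1/q_2=e^{-2\pi\delta}$, and the circulations have opposite signs if and only if $\sigma_0\in\Z$. For $\varsigma=\pm1$, the equality $U_+=\varsigma U_-$ is equivalent to
\begin{equation}\label{Bcond}
B(p_+)=\varsigma rB(p_-).
\end{equation}
If $\delta\neq0$, then the last condition in \eqref{conditions} follows from the first two and \eqref{Bcond}.
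\end{proposition}

\begin{proof}
A nonvanishing holomorphic function on $\overline\A$ is constant if it has constant argument on each of $S_\pm$, or if it has constant modulus on each and winding number zero. Indeed, it has a single-valued logarithm whose real or imaginary part is affine in $\Im u$, and periodicity forces the slope to vanish.

Given a street, let $a,b$ be the two zeros of $U$. By Lemma~\ref{hodo} and \eqref{modarg}, $UA/B$ is constant. The function $z'\Pi/A^2$ is holomorphic and nonvanishing on $\overline\A$. It is a multiple of $Uz'\cdot\Pi/(AB)$, so it has constant argument on $S_\pm$ and is also constant. This proves \eqref{form}. Conversely, by \eqref{modarg}, a pair \eqref{form} satisfies \eqref{bc} exactly when $C_1C_2e^{\pm i\pi\sigma_0}$ are both real and nonzero. This gives the condition on $\sigma_0$ and the statements about $q_k$ and the signs.

To examine (i) and (ii), we use the conformal domain that is the image of $\A\setminus\{p_\pm\}$ under the injective map
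\[
\zeta(u)=\frac{T}{2\pi i}\log\frac{\sin\pi(u-p_+)}{\sin\pi(u-p_-)} .
\]
With $\tilde\theta(u)=\theta(u)/\sin\pi u$, the derivative $dz/d\zeta$ is a constant multiple of
\[
\frac{A(u)^2}{\tilde\theta(u-p_+)\,\tilde\theta(u-p_-)\,\vartheta(u-\bar p_+)\,\vartheta(u-\bar p_-)} .
\]
Each factor in the denominator has the logarithm described after \eqref{product}. So the square root $s$ exists and has winding number zero, and $s(p_+)=s(p_-)$ if and only if $A(p_+)=rA(p_-)$. In that case the residues of $z'$ at $p_\pm$ are opposite by \eqref{res}. Its integrals over $S_+$ and $S_-$ then have a common value $P$, and (i) holds exactly when $P=0$. Since $A(p_\pm)\ne0$, the equivalence with \eqref{Bcond} is immediate.

Finally, under \eqref{Bcond} the residues of $U^2z'$ are also opposite. On the boundary $U^2z'=q_k^2\,\overline{z'}$, so $q_1^2\bar P=q_2^2\bar P$. If $\delta\neq0$, this forces $P=0$.
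\end{proof}

\subsection{The equation for the pressure ratio}
Equation \eqref{scalar} says that $R(i\delta)=0$, where
\[
R(v)=\frac{\vartheta(v+X)+\vartheta(v-X)-K\big(\vartheta(v+iY)+\vartheta(v-iY)\big)}{\vartheta(v)} .
\]

\begin{lemma}[Monotonicity]\label{mono}
The real, even function $\delta\mapsto R(i\delta)$ is strictly increasing on $[0,h)$ and has exactly one zero $\delta_*$ there. This zero depends continuously on the conformal type, and $\delta_*=0$ if and only if $Z=0$.
\end{lemma}

\begin{proof}
We may assume that $0\le X\le\frac12$ and $Y\geq0$, and these are not both zero. The function $R$ is even, $1$-periodic, and real on $\R$. It is therefore real on the bottom, left, and right sides of $\mathcal Q$. On the top side, \eqref{shift} gives
\[
\theta(t)\Im R(t+ih)=-\sin(\pi X)\big(\theta(t+X)-\theta(t-X)\big)-2K\sinh(\pi Y)\Im\theta(t+iY).
\]
This is negative for $0<t<\frac12$, by \eqref{positive} and the symmetries $\theta(1-t)=\theta(t)=-\theta(-t)$. The only pole of $R$ in $\overline{\mathcal Q}$ is at $ih$, where
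\[
R(v)=\frac{-iR_0}{v-ih}+O(1),\qquad R_0=\frac{2\sin(\pi X)\theta(X)+2K\sinh(\pi Y)\Im\theta(iY)}{\theta'(0)}>0 .
\]
Thus $\Im R$ is bounded above in $\mathcal Q$, and the maximum principle gives $\Im R<0$ there. Hopf's lemma on the left side and the Cauchy--Riemann equations show that $\partial_\delta R(i\delta)>0$ for $0<\delta<h$. Also $R(i\delta)\to+\infty$ as $\delta\nearrow h$.

It remains to find the sign of $R(0)=2(\vartheta(X)-K\vartheta(iY))/\vartheta(0)$. Put $g=\theta^2/\vartheta^2$. By \eqref{add},
\[
K^2=\frac{\vartheta(X)^2}{\vartheta(iY)^2}\cdot\frac{1-g(X)g(iZ)}{1-g(iY)g(iZ)} .
\]
Here $g(X)\ge0$, while $g(iY),g(iZ)\le0$, and the last denominator is positive because $\mu_\pm>0$. Moreover, $g(X)$ and $g(iY)$ do not both vanish. Hence $R(0)\le0$, with equality exactly when $Z=0$. Continuity of $\delta_*$ follows from strict monotonicity.
\end{proof}

\section{Classification}\label{s:class}

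\subsection{The linear system}
Put $E_\sigma(u)=\e(2u-\sigma)$ and $\xi=\e(\bar a-\bar b)$. By \eqref{watson},
\[
A(u)=\langle E_\sigma(u),\xi\rangle,\qquad \overline{B(\bar u)}=\det(E_\sigma(u),\xi).
\]
For a given $\sigma$, the direction of $\xi$ determines the pair $\{a,b\}$ modulo $(1,2ih)$. The conditions $A(p_+)=rA(p_-)$ and \eqref{Bcond} become
\begin{equation}\label{linear}
\langle\vv_1,\xi\rangle=0,\qquad \det(\vv_2,\xi)=0,
\end{equation}
where
\[
\vv_1=E_\sigma(p_+)-rE_\sigma(p_-),\qquad \vv_2=E_\sigma(\bar p_+)-\varsigma\bar rE_\sigma(\bar p_-).
\]
This system has a nonzero solution if and only if $\langle\vv_1,\vv_2\rangle=0$. From \eqref{watson} we have $\langle E_\sigma(u),E_\sigma(v)\rangle=\vartheta(u+v-\sigma)\vartheta(u-v)$. Together with \eqref{K}, this gives $\langle\vv_1,\vv_2\rangle=\mu_+\Delta_\varsigma(\sigma)$, where
\begin{equation}\label{Delta}
\Delta_\varsigma(\sigma)=\vartheta(\sigma-X)+\varsigma\vartheta(\sigma+X)-K\big(\vartheta(\sigma+iY)+\varsigma\vartheta(\sigma-iY)\big).
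\end{equation}
Suppose that $|\delta|<h$. Since $p_+\ne p_-$ in $\A$, the criterion following \eqref{watson} shows that
\begin{equation}\label{vanish}
\vv_1=0\ \Longrightarrow\ \sigma_0\in\Z,\ \delta=-Z;\qquad\quad \vv_2=0\ \Longrightarrow\ \sigma_0\in\Z,\ \delta=Z .
\end{equation}

For a von K\'arm\'an street we have $\varsigma=1$, and we may choose the representative of $a$ so that $\sigma_0=0$. Then $\Delta_1(\sigma)=\vartheta(i\delta)R(i\delta)$, and so $\delta=\pm\delta_*$. By Proposition~\ref{reduce}, the pair $\{a,b\}$ and the value of $\gamma_1$ determine the street. It remains to show that there is exactly one admissible pair in $\A$.

\subsection{Unequal pressures}\label{ss:unequal}
Let $Z\neq0$. Relabeling the vortices if necessary, we assume that $Z>0$. By Lemma~\ref{mono} and \eqref{vanish}, for each of $\delta=\pm\delta_*\ne0$ the system \eqref{linear} determines a unique direction $\xi$. This direction depends continuously on the type.

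First take $\delta=\delta_*$. Write $\xi$ as a multiple of $\e(d)$ with $|\Im d|\le2h$, so that $|\Im d|$ is a continuous function of the type. The points $\bar a,\bar b=(\sigma\pm d)/2$ both lie in $\A$ if and only if
\begin{equation}\label{inside}
|\Im d|<h-\delta .
\end{equation}
We claim that \eqref{inside} always holds. It does when $X=\frac12$ and $Y=0$. There $r=1$, and $a=p_+$, $b=p_-$ solve \eqref{linear} with $\delta=Z$.

The set of types with $Z>0$ is connected. If the claim were false, equality would therefore hold in \eqref{inside} for some type. One of the two points, say $b$, would lie on $S_\pm$, and the other in $\A$. By \eqref{shift},
\begin{equation}\label{degenerate}
\theta(u-b)/\vartheta(u-\bar b)=\text{const}\cdot e^{\pm i\pi u}\qquad\text{for }b\in S_\pm .
\end{equation}
So $B/A$ is holomorphic on $\overline\A$ and has constant modulus on each boundary component. Its winding number is $0$ on one component and $\pm1$ on the other. By the argument principle, it takes each value off the two image circles at most once. Being open, it is injective in $\A$. But $A$ has no zeros in $\A$, so \eqref{linear} says that $B/A$ has the same value at $p_+$ and $p_-$. This contradiction proves the claim. By Proposition~\ref{reduce}, we obtain an immersed street with $U_+=U_-$.

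Now take $\delta=-\delta_*$. With $a,b$ as just found, consider the pair $\bar a-ih$, $\bar b+ih$. It has $\delta=-\delta_*$, and by \eqref{shift} passing to it exchanges $A$ and $B$ up to constant factors. It therefore solves \eqref{linear}, and it is the only solution modulo $(1,2ih)$. Neither of its points is congruent to a point of $\A$. Hence $\delta=-\delta_*$ gives no street.

\subsection{Equal pressures}\label{ss:equal}
Let $Z=0$. Then $\delta=0$, $b=-a$, $r=1$, and $p_\pm=\pm p$. Since $A$ and $B$ are even, only the last condition in \eqref{conditions} remains.

By \eqref{modarg} with $a=b=0$, the function $g=\theta^2/\vartheta^2$ is a proper map of degree two from $\A$ to the unit disc. It identifies $u$ with $-u$, and its critical points are $0$ and $\frac12$. Let $G$ be $g$ followed by any automorphism of the disc, and put $\alpha=G(a)$. By \eqref{add},
\begin{equation}\label{disc}
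z'=C\frac{(1-\bar\alpha G)^2}{(G-G(p))(1-\overline{G(p)}G)},\qquad U=C'\frac{G-\alpha}{1-\bar\alpha G}.
\end{equation}
On $S_+$ the first denominator equals $G|G-G(p)|^2$. Let $\beta$ be the mean of $G$ over $S_+$ with respect to the weight $|G-G(p)|^{-2}dt$, so that $|\beta|<1$. The period condition becomes
\begin{equation}\label{quadratic}
\bar\beta-2\bar\alpha+\beta\bar\alpha^2=0 .
\end{equation}
This equation has exactly one root in the closed unit disc, namely
\[
\alpha=\frac{\beta}{1+\sqrt{1-|\beta|^2}},
\]
and it lies in the open disc. (This is a balancing by a M\"obius map in the spirit of Hersch \cite{He}.) So there is exactly one admissible pair $\{a,-a\}$.

We next decide when $c$ is real. Choose $G$ so that $G(p)=0$ and the critical values are $e_1=r_1e^{i\chi}$ and $e_2=r_2e^{-i\chi}$. Here $r_1,r_2>0$, because $p\neq-p$ in $\A$. Comparing zeros and boundary arguments gives
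\[
(G')^2=-C''(G-e_1)(G-e_2)(1-\bar e_1G)(1-\bar e_2G),\qquad C''>0,
\]
so $G'(p)$ is imaginary. The function $Uz'$ is a real multiple of $(G-\alpha)(1-\bar\alpha G)/G$, and its residue at $p$ is $-cT/(2\pi i)$. Hence $c$ is real if and only if $\alpha$, or equivalently $\beta$, is real.

Writing $G=e^{i\phi}$ on $S_+$, we see that $\beta$ is a positive multiple of $\int_{-\pi}^{\pi} e^{i\phi}N(\phi)^{-1/2}d\phi$, where $N(\phi)=|e^{i\phi}-e_1|^2|e^{i\phi}-e_2|^2$. A computation gives
\[
N(\phi)-N(-\phi)=4(r_2-r_1)(1-r_1r_2)\sin\chi\sin\phi .
\]
So $\beta$ is real exactly when $r_1=r_2$ or $\sin\chi=0$. In the hyperbolic metric, these conditions say that $G(p)$ lies on the perpendicular bisector of the segment $[e_1,e_2]$, or on its prolongation. The reflections $u\mapsto\frac12-\bar u$ and $u\mapsto-\bar u$ descend to the disc, where they respectively exchange and fix $e_1$ and $e_2$. The segment itself is the image of $\{\Im u=0\}$. Thus the bisector has preimage $\{\Re u=\pm\frac14\}$, and the prolongation has preimage $\{\Re u\in\frac12\Z\}$. Since $X=2\Re p$, we conclude that $c$ is real if and only if $X\in\{0,\frac12\}$.

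\begin{proof}[Proof of Theorem~\ref{karman}]
Existence, uniqueness, and the formulas have been established, as has continuity where $Z\ne0$. Suppose that a sequence of types converges to one with $Z=0$. Then $\delta\to0$, and along a subsequence $a$ and $b$ converge in $\overline\A$ to opposite points. The period condition passes to the limit and yields \eqref{quadratic} with $|\alpha|\le1$. The limit is therefore the pair found in Section~\ref{ss:equal}, which proves continuity.

The function $U$ takes the value $-c$ at both $p_+$ and $p_-$, so it takes all nearby values at least twice. By Lemma~\ref{hodo}, this forces $|c|<\min(q_1,q_2)$. The rest of (a) follows from Lemmas~\ref{hodo} and~\ref{inj}. In (b) both vortices are convex, and the point reflection exists because $z'$ is even. The statement about $c$ was proved above.

For (c), embeddedness is an open condition by Lemma~\ref{inj}(b), and a limit of embedded streets is injective in the interior. It remains to exhibit a street that is not embedded. Take $X=\frac12$ and $Y=0$, and let $Z\nearrow h$. Here $\{a,b\}=\{p_\pm\}$, so $z'$ is a multiple of $A/B$. On $S_+$ this function has constant modulus. By \eqref{degenerate}, it converges to a multiple of $e^{-2\pi it}$ at all but two points. After rescaling, $\Gamma_1$ thus converges uniformly to a circle traversed clockwise. This is impossible for simple curves with turning number $1$.
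\end{proof}

\subsection{Rows}

\begin{proof}[Proof of Theorem~\ref{rows}]
Now $\varsigma=-1$, and we may take $\sigma_0\in\{0,\frac12\}$. We have $\Delta_{-1}(\sigma)=0$, and we first show that $X=\frac12$ and $Y=0$.

Suppose that $\delta\ne0$. In \eqref{Delta}, the difference $\vartheta(\sigma-X)-\vartheta(\sigma+X)=-2i\Im\vartheta(\sigma+X)$ is imaginary and the other difference is real, so both vanish. The first gives $X\in\frac12\Z$, by \eqref{positive}. The second says that the even function $y\mapsto\vartheta(\sigma_0+iy)$ has equal values at $Y-\delta$ and $Y+\delta$. By \eqref{product}, this function is strictly increasing for $y\ge 0$ if $\sigma_0=\frac12$. If $\sigma_0=0$, it is positive and strictly decreasing on $[0,h)$ and nonpositive on $[h,2h)$. In both cases $Y=0$.

Suppose instead that $\delta=0$. Then $\Delta_{-1}(\sigma_0)$ vanishes for every type, and we must use the period condition. Note that $\vv_2(\sigma_0)\ne0$. Otherwise \eqref{vanish} would give $\sigma_0=Z=0$, in which case $r=1$ and $\vv_2=2\e(2\bar p_+)\neq0$. For $\sigma=\sigma_0-iy$ with $y$ real and small, define
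\[
A_y(u)=\langle E_\sigma(u),\vv_2(\sigma)\rangle,\qquad B_y(u)=\overline{\det(E_\sigma(\bar u),\vv_2(\sigma))} .
\]
By \eqref{linear}, $A_0$ and $B_0$ are nonzero multiples of $A$ and $B$. The pair $(A_y,B_y)$ satisfies the first identity in \eqref{reflect}, and
\[
A_y(p_+)-rA_y(p_-)=\mu_+\Delta_{-1}(\sigma),\qquad B_y(p_+)=-rB_y(p_-).
\]
Let $J_\pm=\int_{S_\pm}A_0A_y\,du/\Pi$. By \eqref{res}, the residues of $B_0B_y/\Pi$ cancel, so its integrals over $S_\pm$ agree. By \eqref{reflect}, their complex conjugates are $e^{\mp i\pi(\sigma_0+\sigma)}J_\pm$. Hence $J_+=e^{2\pi y}J_-$. The residue theorem now gives
\[
(1-e^{2\pi y})J_-=J_--J_+=2\pi i\,\frac{\mu_+A_0(p_+)}{\Pi'(p_+)}\,\Delta_{-1}(\sigma_0-iy).
\]
As $y\to0$, the period condition implies that $J_-\to0$. Therefore
\[
0=\Delta_{-1}'(\sigma_0)=-2\vartheta'(\sigma_0+X)-2K\vartheta'(\sigma_0+iY).
\]
The first term is real and the second is imaginary. By \eqref{positive} and \eqref{product}, we again have $X\in\frac12\Z$ and $Y=0$.

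Since $p_+\neq p_-$, in both cases $X=\frac12$, and then $r=1$. The translation $u\mapsto u+1$ preserves the first component of $\e$ and changes the sign of the second. Hence
\[
\vv_2=\big(2\theta_3(\pi(\tfrac12-iZ-\sigma)\,|\,4ih),\,0\big),
\]
which is nonzero because $|Z-\delta|<2h$. So $\xi$ is parallel to $(1,0)$, and thus to $\e(\frac12)$. This means that $b=a+\frac12$ in $\A$, and the condition $2\sigma_0\in\Z$ becomes $\Re a\in\frac14\Z$.

Conversely, for such $a$ and $b$ the translation $u\mapsto u+\frac12$ preserves $A$ and changes the signs of $B$ and $\Pi$. This gives \eqref{conditions}, the central symmetry, and $U_+=-U_-$. The last quantity is nonzero unless $a\in\{p_\pm\}$.

Finally, $Uz'$ is real on $\partial\A$, and by \eqref{ends} it has residue $i(\gamma_1+\gamma_2)/(4\pi)$ at both $p_\pm$. These facts and its integral $\gamma_1$ over $S_+$ determine it. Its zeros are $a$ and $b$, so they determine the row.
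\end{proof}

\section{Applications}\label{s:appl}

In this section we prove Theorem~\ref{limits}. The conformal type of $\D_\rho$ is continuous in $\rho$, with $h\to\infty$ as $\rho\searrow0$ and $h\to0$ as $\rho\nearrow\rho_*$.

\subsection{Symmetries and their consequences}
In case (a), a glide reflection of $\D_\rho$ exchanges the discs and the ends. It is an involution without fixed points, so it acts on $\A$ as $u\mapsto\bar u+\frac12$. Hence $Z=0$ and $X=\frac12$. In case (b), a reflection does the same and has fixed points, so $Z=X=0$.

For any staggered or in-line street, take $\Re p=X/2$. Compose $g$ with a M\"obius map to get a function $x$ from $\A$ onto the right half-plane that turns $u\mapsto X-\bar u$ into $x\mapsto\bar x$. Then $\varepsilon=x(p)$ is positive, and by uniqueness so is $\kappa=x(a)$. Formula \eqref{disc} becomes
\[
z'=C\frac{(x+\kappa)^2}{x^2-\varepsilon^2},\qquad U=C'\frac{x-\kappa}{x+\kappa}.
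\]
Moreover, $du$ is a multiple of $dx/\sqrt{Q(x)}$, where the quartic $Q$ vanishes at the critical values of $x$ and at their reflections in the imaginary axis. After scaling $x$, and inverting it if necessary, we have
\begin{equation}\label{Q}
\begin{aligned}
Q(x)&=(1+x^2)^2-\eta^2x^2, & 0&<\eta<2,\quad 0<\varepsilon\le1 &&\text{(staggered)},\\
Q(x)&=(1-x^2)(1-\eta^2x^2), & 0&<\eta<1,\quad 0<\varepsilon<1 &&\text{(in-line)}.
\end{aligned}
\end{equation}
Each vortex boundary is traced once by $x=iy$ with $y\in\R\cup\{\infty\}$. Put $m(y)=Q(iy)^{-1/2}$. The residue condition at $x=\varepsilon$ gives
\begin{equation}\label{shape}
dz=\pm C_0\frac{(\kappa+iy)^2}{y^2+\varepsilon^2}\,m(y)\,dy,\qquad C_0=\frac{T\varepsilon\sqrt{Q(\varepsilon)}}{\pi(\varepsilon+\kappa)^2}.
\end{equation}
Let $I_j=\int_\R y^jm(y)(y^2+\varepsilon^2)^{-1}dy$ for $j=0,2$. The period condition, the perimeter $L$, and the speeds are then given by
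\begin{equation}\label{data}
\kappa^2=\frac{I_2}{I_0},\qquad L=2C_0I_2,\qquad q_1=q_2=\frac{|\gamma|}L,\qquad \frac{|c|}{q_1}=\frac{|\kappa-\varepsilon|}{\kappa+\varepsilon}.
\end{equation}

The vertical segment through $p$ across $\A$ is mapped onto $(0,\infty)$ in the staggered case, and twice onto $(0,1]$ in the in-line case. Accordingly, $h\int_\R m\,dy$ equals $\int_0^\infty Q^{-1/2}dx$ or $2\int_0^1Q^{-1/2}dx$. In both cases $h$ increases with $\eta$ from $0$ to $\infty$. Let $\omega$ be the smaller of the harmonic measures of the two vortices at $+i\infty$. Harmonic measure is affine in $\Im u$, so
\begin{equation}\label{omega}
\omega=\frac{\int_0^\varepsilon Q^{-1/2}dx}{\int_0^\infty Q^{-1/2}dx}\quad\text{(staggered)},\qquad
2\omega=\frac{\int_0^\varepsilon Q^{-1/2}dx}{\int_0^1Q^{-1/2}dx}\quad\text{(in-line)}.
\end{equation}

In the staggered case we will also use $\Lambda=\int_{1/2<|y|<2}m\,dy$. Here $m(y)=((1-y^2)^2+\eta^2y^2)^{-1/2}\le|1-y^2|^{-1}$. As $\eta\to0$, we therefore have $\Lambda\to\infty$, and $m\,dy/\Lambda$ converges weakly to the measure with mass $\frac12$ at each of $y=\pm1$.

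\subsection{Fixed conformal centers}

\begin{proof}[Proof of Theorem~\ref{limits}(a)]
Since $\rho_*<T/2$, a vertical half-strip of fixed width rises from the top of each disc inside $\D_\rho$. By Harnack's inequality, $\omega$ is bounded away from $0$ as $\rho\nearrow\rho_*$. By \eqref{omega}, so is $\varepsilon$. Since $\eta\to0$, both $I_0$ and $I_2$ equal $(1+o(1))\Lambda/(1+\varepsilon^2)$. Hence $\kappa\to1$, and $C_0$ stays between two positive constants. By \eqref{data}, $L\to\infty$ and $q_k,c\to0$. By \eqref{shape}, the curvature is
\[
\frac{2\kappa\,(y^2+\varepsilon^2)}{C_0(\kappa^2+y^2)^2\,m(y)},
\]
which is uniformly bounded because $1/m(y)\le1+y^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(b)]
Consider the part of $\D_\rho$ above its horizontal axis of symmetry. The number $1-2\omega$ is the harmonic measure there of the upper circle at $+i\infty$. It increases with $\rho$, and since $\rho_*<T/2$ its limit lies in $(0,1)$. As $\eta\to0$, \eqref{omega} shows that $\varepsilon\to\varepsilon_*\in(0,1)$. Then
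\[
I_0\to\int_\R\frac{dy}{(y^2+\varepsilon_*^2)\sqrt{1+y^2}}=\frac{2\arccos\varepsilon_*}{\varepsilon_*\sqrt{1-\varepsilon_*^2}},\qquad I_2\to\infty .
\]
It follows that $\kappa\to\infty$ and $C_0\kappa^2I_0\to\ell:=(2T/\pi)\arccos\varepsilon_*\in(0,T)$. By \eqref{shape}, the arc $|y|\le y_0$ converges to a horizontal segment, whose length tends to $\ell$ as $y_0\to\infty$. The whole closed curve has length $L=2C_0\kappa^2I_0\to2\ell$, so it converges to a segment of length $\ell$. The limits of $q_k$ and $|c|$ follow from \eqref{data}.
\end{proof}

\subsection{Fixed wave speed}

\begin{proof}[Proof of Theorem~\ref{limits}(c)]
Let $\lambda=|c|T/|\gamma|$. By \eqref{shape} and \eqref{data},
\begin{equation}\label{lambda}
\lambda=\frac{\pi}{2\sqrt{Q(\varepsilon)}}\left|\frac1{\varepsilon I_0}-\frac\varepsilon{I_2}\right| .
\end{equation}
Fix $\eta$. At $\varepsilon=1$, the substitution $y\mapsto1/y$ shows that $I_0=I_2$, so $\lambda=0$. As $\varepsilon\to0$, we have $\varepsilon I_0\to\pi$ and $\varepsilon/I_2\to0$, so $\lambda\to\frac12$. Every value in $(0,\frac12)$ is therefore attained.

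Now fix $\lambda\in(0,\frac12)$ and let $\eta\to0$. Then $I_2\to\infty$. If $\varepsilon$ were bounded below along a sequence, $I_0$ would diverge as well and \eqref{lambda} would give $\lambda=0$. Hence $\varepsilon\to0$, and
\[
\varepsilon I_0=(1+o(1))(\pi+\varepsilon\Lambda),\qquad I_2=(1+o(1))\Lambda .
\]
From \eqref{lambda} and \eqref{data} we obtain
\[
\varepsilon\Lambda\to\frac{\pi(1-2\lambda)}{2\lambda},\qquad \kappa^2\to1-2\lambda,\qquad C_0=(1+o(1))\frac{T\varepsilon}{\pi\kappa^2}.
\]
By \eqref{shape}, arclength converges weakly, as a measure in $y$, to a sum of three atoms. The atom at $y=0$ has mass $T$, and those at $y=\pm1$ each have mass $T(1-\lambda)/(2\lambda)$. The unit tangent $\pm(\kappa+iy)^2/(\kappa^2+y^2)$ converges uniformly and is horizontal at $y=0$. The curve therefore converges to a triangle with these three side lengths and a horizontal base. Its perimeter is $T/\lambda=|\gamma|/c_0$.
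\end{proof}

\subsection{Rows that end in a splash}

\begin{proof}[Proof of Theorem~\ref{limits}(d)]
The point reflection about one center preserves both discs and exchanges the ends. It thus acts on $\A$ as $u\mapsto u+\frac12$. The radii are equal, so $Z=0$ and $p_\pm=\pm\frac14$. Define
\[
F(u)=\sum_{n\in\Z}\frac{i}{\sinh\big(\pi(u-\frac14-\frac n2)/h\big)},\qquad F_h(t)=\sum_{n\in\Z}\operatorname{sech}\big(\pi(t-\tfrac14-\tfrac n2)/h\big).
\]
Then $F=\pm F_h$ on $S_\pm$, and $F_h$ has mean $2h$. By the last paragraph of the proof of Theorem~\ref{rows}, a row with the given circulations must have
\[
Uz'=w:=\frac{\gamma_1-\gamma_2}2+\frac{\gamma_1+\gamma_2}{4h}F .
\]
So a row can exist only if $w$ has no zeros on $\partial\A$.

This condition is also sufficient. The function $w$ is elliptic of order two with periods $\frac12$ and $2ih$, and its zeros are symmetric about $S_+$. If none lies on $\partial\A$, they are $a$ and $\bar a+ih$ for some $a\in\A$, and Abel's theorem gives $\Re a\in\frac14\Z$. For the corresponding row in Theorem~\ref{rows}, $Uz'$ is a real multiple of $w$, and we may rescale $U$ to make them equal. Thus a row exists if and only if
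\begin{equation}\label{criterion}
\frac{|\gamma_1-\gamma_2|}{|\gamma_1+\gamma_2|}\notin\Big[\frac{\min F_h}{2h},\frac{\max F_h}{2h}\Big].
\end{equation}
This is an open condition on $\rho$, and the row depends continuously on $\rho$ where it holds. By hypothesis, the left side is finite and different from $0$ and $1$.

As $h\to\infty$, we have $F_h/(2h)\to1$ uniformly, so \eqref{criterion} holds. By the maximum principle, $F/(2h)-i\cot2\pi(u-\frac14)\to0$ uniformly on $\A$, and hence $a$ converges to a finite point. By \eqref{product}, $U'/U\to\mp2\pi i$ uniformly on $S_\pm$. Both vortices are therefore convex for small $\rho$, and the row is embedded by Lemma~\ref{inj}.

As $h\to0$, the interval in \eqref{criterion} exhausts $(0,\infty)$, so there is no row for $\rho$ near $\rho_*$. Let $(0,\rho_{\rm s})$ be the largest initial interval of radii for which the row exists and is embedded. Then $0<\rho_{\rm s}<\rho_*$. By Theorem~\ref{compact}, the domain $\D_{\rho_{\rm s}}$ carries a row that is embedded or is a splash street. If it were embedded, the rows with slightly larger radii would exist and be embedded too, contradicting the choice of $\rho_{\rm s}$.
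\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} G.~R. Baker, P.~G. Saffman, and J.~S. Sheffield, \emph{Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech., 74 (1976), pp.~469--476.

\bibitem{CWW} R.~M. Chen, S.~Walsh, and M.~H. Wheeler, \emph{Desingularization and global continuation for hollow vortices}, arXiv:2303.03570.

\bibitem{CG} D.~G. Crowdy and C.~C. Green, \emph{Analytical solutions for von K\'arm\'an streets of hollow vortices}, Phys. Fluids, 23 (2011), 126602.

\bibitem{EL} A.~Eremenko and E.~Lundberg, \emph{Quasi-exceptional domains}, Pacific J. Math., 276 (2015), pp.~167--183.

\bibitem{Gu} B.~Gustafsson, \emph{Application of half-order differentials on Riemann surfaces to quadrature identities for arc-length}, J. Analyse Math., 49 (1987), pp.~54--89.

\bibitem{He} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A, 270 (1970), pp.~1645--1648.

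\bibitem{JQW} I.-J. Jeong, G.~Qin, and K.~Woo, \emph{A variational theory for von K\'arm\'an vortex streets}, arXiv:2611.26051.

\bibitem{KS} R.~Kusner and N.~Schmitt, \emph{The spinor representation of minimal surfaces}, arXiv:dg-ga/9512003.

\bibitem{OW} V.~N. Oikonomou and S.~Walsh, \emph{Global bifurcation of hollow vortex streets}, arXiv:2512.19619.

\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PRT} J.~P\'erez, M.~M. Rodr\'iguez, and M.~Traizet, \emph{The classification of doubly periodic minimal tori with parallel ends}, J. Differential Geom., 69 (2005), pp.~523--577.

\bibitem{Po} H.~C. Pocklington, \emph{The configuration of a pair of equal and opposite hollow straight vortices, of finite cross-section, moving steadily through fluid}, Proc. Cambridge Philos. Soc., 8 (1895), pp.~178--187.

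\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{T1} M.~Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal., 24 (2014), pp.~690--720.

\bibitem{T2} M.~Traizet, \emph{Hollow vortices and minimal surfaces}, J. Math. Phys., 56 (2015), 083101.

\end{thebibliography}
\end{document}
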